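\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcounter{point}[section]
\newcommand{\point}[1]{\refstepcounter{point}\smallskip\par
  {\bf\arabic{section}.\arabic{point}. #1}}
\newcommand{\done}{\hfill$\square$\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}

\begin{center}
\Large\bf Growing modes of scale-free stellar discs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
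\end{center}

{\small
We study the Vlasov--Poisson system linearized at the Mestel disc and at the
power-law discs. These equilibria have no time scale, so one growing
non-axisymmetric mode would generate a two-dimensional continuum of modes.
Zang (1976) and Evans and Read (1998) conjectured that there are none. We prove
this for modes of finite energy. We also count the modes of critical growth at
the center: at each frequency their number equals the number of pairs of neutral
logarithmic spirals. For cold discs and one arm this number is positive.}

\section{Introduction}

\point{The problem.}
Fix $-1<\beta<1$. Let $(r,\theta)$ be polar coordinates of $x\in\R^2$. Stars move
in the potential
$$
U(r)=-r^{-\beta}/\beta\qquad(U=\ln r\ \text{ for }\beta=0).
$$
Let $E=|v|^2/2+U$ and $L$ be the energy and the angular momentum. Define $r_*(E)$
by $U(r_*)=E$. The {\it power-law disc} \cite{Ev}, \cite{ER1} has the distribution
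function
\begin{equation}
F=C_0\,L^\gamma\,r_*(E)^{-1-\gamma(1-\beta/2)}\qquad\text{for } L>0,\ E<U(\infty),
\label{F}
\end{equation}
and $F=0$ elsewhere. Its surface density is $\Sigma_*r^{-1-\beta}$. For one value
of $C_0$ this density generates $U$; we allow any $C_0>0$. For $\beta=0$ we get
the {\it Mestel disc}, $F=C_0L^\gamma e^{-(1+\gamma)E}$. The radial velocity
dispersion is $(1+\gamma+2\beta)^{-1/2}$ times the circular speed, so large
$\gamma$ means a cold disc. Throughout the paper
\begin{equation}
\gamma>\gamma_0:=\max\bigl(-\beta,\ 2\beta/(2-\beta)\bigr).
\label{gamma}
\end{equation}
For the Mestel disc this says that the dispersion is less than the circular speed.

Fix an integer $m\ge1$ (negative $m$ are obtained by conjugation). A {\it mode}
of frequency $\omega\notin\R$ is a perturbation $f(x,v)e^{-i\omega t}$ with
potential $\Phi e^{-i\omega t}$, $\Phi=\phi(r)e^{im\theta}$, such that
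\begin{equation}
\begin{gathered}
(-i\omega+v\cdot\nabla_x-\nabla U\cdot\nabla_v)f=\nabla\Phi\cdot\nabla_vF,\\
|\nabla|\Phi=-2\pi G\int f\,dv\qquad (x\ne0).
\end{gathered}
\label{VP}
\end{equation}
We understand (\ref{VP}) in the weak form (\ref{mode}). A mode is {\it growing} if
$\Im\omega>0$. It has {\it finite energy} if $\Phi\in\dot H^{1/2}(\R^2)$. This
class contains the potentials of all densities that are $O(r^{-3/2+\eps})$ at $0$
and $O(r^{-3/2-\eps})$ at $\infty$.

\point{Cases studied earlier.}

a) {\it Discs with an immobilized center.} Their modes were computed numerically
by Zang \cite{Z} for $\beta=0$ and by Evans and Read \cite{ER1}, \cite{ER2} for
other $\beta$. These discs are not scale-free.

b) {\it Axisymmetric and neutral modes.} For $\omega=0$ the system is diagonal in
the logarithmic spirals $r^{-1/2+i\lambda}e^{im\theta}$ of Kalnajs \cite{K}. The
stellar discs admit neutral spirals and, for $m=0$, a one-dimensional continuum of
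growing modes, see \cite{Z}, \cite{ER2}.

c) {\it The gaseous Mestel disc.} Goodman and Evans \cite{GE} reduced its mode
equations, by the Mellin transform, to a difference equation with an imaginary
step. They found growing modes that approach a pair of neutral spirals at the
center and depend on a boundary condition there.

\point{The question of Zang.}
For the stellar disc (\ref{F}) all dependence on $\omega$ can be factored out of
the mode equation (Kalnajs, see \cite{Z}, \cite{ER2}). One therefore expects
growing modes at all frequencies or at none. Zang argued for the second
alternative, and Lynden-Bell and Lemos \cite{LL} for the first. Evans and Read
\cite{ER2} also concluded that there are no non-axisymmetric modes, and stated that
their analysis falls short of a proof. Demleitner and Fuchs \cite{DF} studied the
equation with approximate orbits. We know of no proof for any value of the
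parameters.

\point{Results.}

\begin{theorem}
\label{th1}
The disc {\rm(\ref{F})--(\ref{gamma})} has no nonzero growing modes of finite
energy, for any $m\ge1$.
\end{theorem}

Next, we allow the behavior of a logarithmic spiral at the center. Call a mode
{\it critical} if $r^\delta\Phi$ has finite energy for all small $\delta>0$. Neutral
spirals correspond to real zeros of an even analytic function $\Lambda(s)$, the
static dispersion function (\ref{Lambda}). Let $2d$ be the number of these zeros,
counted with multiplicity. It is finite.

\begin{theorem}
\label{th2}
{\rm a)} For every $\omega$ with $\Im\omega>0$ the space of critical modes has
dimension $d$.

{\rm b)} If $d=0$, then the operator of the mode equation {\rm(\ref{mode})} is
invertible from the energy space to its dual. The norm of the inverse depends only
on $\arg\omega$.
\end{theorem}

\begin{proposition}
\label{cold}
Fix $\beta$ and $\Sigma_*$, and let $m=1$. Then $d\ge1$ for all large $\gamma$.
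\end{proposition}

Thus the conjecture of Zang and Evans--Read is true in the energy space. In the
critical class the continuum of Lynden-Bell and Lemos occurs exactly when there is
a neutral spiral. These are statements about modes. We do not treat nonlinear
stability, or the hot discs with $\gamma\le\gamma_0$.

Sections 2 and 3 contain the equation and its basic estimates. In Section 4 we
rotate the frequency of a mode to the negative axis, using dilation analyticity in
the manner of Aguilar and Combes \cite{AC}. On this axis all resonant stars
exchange angular momentum with the wave in the same direction (cf.\ \cite{LK}), so
all resonant amplitudes vanish. In Section 5 we deduce that the Radon transform of
the potential is zero. Section 6 contains the proofs of Theorem \ref{th2} and
Proposition \ref{cold}.

\section{Preliminaries}

\point{Notation.}
Set $k=1+\beta/2\in(1/2,3/2)$ and $\la s\ra=(1+|s|^2)^{1/2}$. The letters $c$, $C$
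denote positive constants, which may depend on the disc and on $m$. Let $H^\tau$ be
the Sobolev space on the line $y\in\R$, with norm $\|\cdot\|_\tau$. Let $D=-i\,d/dy$
and $\wh u(s)=\int u(y)e^{-isy}dy$. Exponential weights shift symbols in the
imaginary direction:
\begin{equation}
Q(D)\,e^{\delta y}=e^{\delta y}\,Q(D-i\delta).
\label{shift}
\end{equation}

\point{Orbits.}
The motion is invariant under
$(x,v,t)\mapsto(\lambda x,\lambda^{-\beta/2}v,\lambda^kt)$. So every bound
noncircular orbit with $L>0$ is similar to a {\it unit orbit}, which starts from its
apocenter $x=(1,0)$ with velocity $(0,\ell)$, $0<\ell<1$. Let $T(\ell)$ be its radial
period, $\Delta(\ell)$ the increment of $\theta$ over a period, and $p$ its
pericenter. The unit orbit is smooth in $\ell$ up to the circular value $\ell=1$.

We have $|v|^2=\ell^2+2U(1)-2U(r)\le C/r$. Also $(r^2)''=2|v|^2-2r^{-\beta}\ge c$
when $r$ is less than a small constant. Hence, uniformly in $\ell$ and
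$0\le t\le T$,
\begin{equation}
c\le T\le C,\quad p\ge c\ell^2,\quad r(t)\ge c\,(p+|t-T/2|),\quad
r^\beta|v|^2\le C/\ell.
\label{orbit}
\end{equation}
For the last bound with $\beta<0$, note that $|v|\le C$ and so $p\ge c\ell$.

\point{The apsidal angle.}
Monotonicity of $\Delta$ is known (Castelli \cite{C1}, \cite{C2}, Rojas \cite{Ro}).
We need a quantitative form.

\begin{lemma}
\label{apsidal}
We have $\pi<\Delta<2\pi$. The function $\Delta'(\ell)/(1-\ell)$ is positive and
continuous on $(0,1]$. For each $\eps>0$ we have
$\Delta(\ell)-\Delta(+0)\ge c\,\ell^{\gamma_0+\eps}$.
\end{lemma}

{\sc Proof.} Put $\sigma=\gamma_0/2\in[0,1)$. Put $\alpha=2/(2-\beta)$ for $\beta>0$
and $\alpha=1$ otherwise. Let
$$
g(\xi)=e^\xi(e^{\sigma\xi}-1)/\sigma,\qquad \mu=\ell^2r_*^{\beta-2}/\alpha ,
$$
where $U(r_*)=U(1)+\ell^2/2$. For $\sigma=0$ all formulas are read as limits. The
substitution $r=r_*e^{\alpha\xi/2}$ gives
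$$
\Delta=\alpha\int_{\xi_-}^{\xi_+}(-1-g/\mu)^{-1/2}d\xi,\qquad
\frac{\mu'}{\mu}=\frac{2(1-\ell^2)}{\ell(1-\beta\ell^2/2)},
$$
where $\xi_\pm$ are the real zeros of $\mu+g$. Consider the curve $\Gamma$ given by
$$
\xi=\ln\varrho+i\psi,\qquad \varrho^\sigma=\frac{\sin\psi}{\sin(1+\sigma)\psi},
\qquad \pi<\psi<\frac{2\pi}{1+\sigma}.
$$
Along it $\Re\xi$ increases from $-\infty$ to $+\infty$, and $g$ takes the positive
values $g_\Gamma=-\varrho\sin(\sigma\psi)/\bigl(\sigma\sin(1+\sigma)\psi\bigr)$.

Consider the domain between $\ov\Gamma$ and $\Gamma$. The argument of $\mu+g$ gains
$4\pi$ on a remote right cross-section and nothing on the rest of the boundary. So
$\xi_\pm$ are the only zeros in this domain. Apply the Cauchy theorem to
$(1+g/\mu)^{-1/2}$ between $\R$ and $\Gamma$ and take the imaginary part. The left
cross-section contributes $\pi$ and the right one contributes $0$. We get
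$$
\frac{\Delta}{\alpha}=\pi+\int_\pi^{2\pi/(1+\sigma)}
\frac{d\psi}{\sqrt{1+g_\Gamma(\psi)/\mu}}.
$$
This gives the first two claims, since $1\le\alpha\le1+\sigma$. The third follows
from $\mu\asymp\ell^2$ and $g_\Gamma=O\bigl((\psi-\pi)^{1/(\sigma+\eps)}\bigr)$ as
$\psi\to\pi$. \done

\point{The equation of modes.}
Write $\Phi=r^{-1/2}u(y)e^{im\theta}$ with $y=k\ln r$. By \cite{K},
$|\nabla|\Phi=r^{-3/2}\bigl(N(D)u\bigr)e^{im\theta}$, where
$$
N(s)=2\,\frac{\Gamma(\frac m2+\frac34+\frac{iks}2)\,\Gamma(\frac m2+\frac34-\frac{iks}2)}
{\Gamma(\frac m2+\frac14+\frac{iks}2)\,\Gamma(\frac m2+\frac14-\frac{iks}2)}.
$$
The function $N$ is even and positive on $\R$. It is holomorphic, with
$|N(s)|\asymp\la s\ra$, in a strip wider than $|\Im s|\le1$. So finite energy means
$u\in H^{1/2}$.

Let $\zeta=(l,\ell)$ range over $Z=\Z\times(0,1)$, and let $d\zeta$ denote summation
in $l$ and integration in $\ell$. Using the unit orbit, set
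$$
\nu=\frac{2\pi l+m\Delta}{T},\qquad
Q_\zeta(s)=\frac1T\int_0^Tr(t)^{-1/2+iks}e^{im\theta(t)-i\nu t}\,dt .
$$
We write $Q_\zeta u$ for $Q_\zeta(D)u$. Reversal of time gives
$\ov{Q_\zeta(s)}=Q_\zeta(-\ov s)$, so the operators $Q_\zeta$ are real.

Along the orbit with apocenter $\lambda=e^{y/k}$, the function $\Phi$ is a Fourier
series with frequencies $\nu e^{-y}$ and coefficients $\lambda^{-1/2}Q_\zeta u(y)$.
The first equation in (\ref{VP}) says that the coefficients of $f$ are those of
$\Phi$ multiplied by
$$
(\nu e^{-y}F_E+mF_L)/(\nu e^{-y}-\omega).
$$
Pair the second equation with $r^{-1/2}w(y)e^{im\theta}$. The invariant torus has
volume $2\pi\lambda^kT$, and
$dE\,dL=\lambda^{-3\beta/2}(1-\ell^2)\,d\ell\,d\lambda$. The powers of $\lambda$
cancel, and we obtain
\begin{equation}
\cL_\omega(u,w):=\la N(D)u,w\ra-R_\omega(u,w)=0\qquad
\text{for all }w\in C_c^\infty(\R),
\label{mode}
\end{equation}
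where
\begin{equation}
R_\omega(u,w)=\int_\R\Bigl(\int_Z
\frac{a(\zeta)\,Q_\zeta u(y)\,\ov{Q_\zeta w(y)}}{\nu-\omega e^y}\,d\zeta\Bigr)dy,
\qquad a=A\nu-mB.
\label{R}
\end{equation}
Here, with $F$ evaluated on the unit orbit,
\begin{equation}
M=2\pi G(1-\ell^2)TF,\qquad
A=\frac{1+\gamma(1-\beta/2)}{1-\beta\ell^2/2}\,M,\qquad B=\frac\gamma\ell\,M .
\label{AB}
\end{equation}
After the Fourier transform in $y$, (\ref{mode}) is the integral equation of
\cite{Z}, \cite{ER1}. Note that $M\asymp\ell^\gamma(1-\ell)$, and that
\begin{equation}
a<0\ \text{ if }\nu\le0,\qquad a\le A\nu\ \text{ if }\nu>0.
\label{sign}
\end{equation}
For $u^\eta(y):=u(y+\eta)$, scale invariance takes the form
\begin{equation}
\cL_{e^\eta\omega}(u^\eta,w^\eta)=\cL_\omega(u,w),\qquad\eta\in\R.
\label{cov}
\end{equation}

\section{The response form}

\point{Boundedness.}
Fix a small $\eps>0$, in particular $2\eps<\gamma-\gamma_0$. By the Parseval identity
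and (\ref{orbit}), there is a small $\delta_0>0$ such that for $|\Im s|\le\delta_0$
\begin{equation}
\sum_l|Q_\zeta(s)|^2\le C\ell^{-\eps},\qquad
\sum_l(1+\nu^2)|Q_\zeta(s-i)|^2\le C\la s\ra^2\ell^{-1-\eps}.
\label{pars}
\end{equation}
Indeed, the first sum is the time average of $r^{-1-2k\Im s}$. The second is at
most $C\la s\ra^2$ times the average of $r^{-1-2k\Im s}(1+r^\beta|v|^2)$.

\begin{lemma}
\label{bound}
For $|\delta|\le\delta_0$ and $\omega\notin\R$,
$$
|R_\omega(e^{\delta y}u,e^{-\delta y}w)|\le C\|u\|_{1/4}\|w\|_{1/4}.
$$
The constant is uniform when $|\Im\omega|/|\omega|$ is bounded below, and the form is
holomorphic in $\omega$.
\end{lemma}

{\sc Proof.} By Lemma \ref{apsidal}, $\nu$ has finitely many zeros $\zeta_j$ in $Z$
and they are simple. Choose small neighborhoods $Z_j$ on which $\nu$ is a coordinate
ranging over $(-\nu_0,\nu_0)$. On the remaining set $Z'$ the same lemma gives
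$|\nu|\ge c\,\ell^{\gamma_0+\eps}(1-\ell)^2$. For $l=0$ we have $\nu\ge c$.

Let $|\Im s|\le\delta_0$. For $\ell\ge1/2$ the periodic function with Fourier
coefficients $Q_\zeta(s)$ is bounded and equals $1+O(\la s\ra(1-\ell))$. Hence
$\sum_{l\ne0}|Q_\zeta(s)|^2\le C\la s\ra^{1/2}(1-\ell)^{1/2}$. Together with
(\ref{pars}) this gives
\begin{equation}
\int_{Z'}|a/\nu|\,|Q_\zeta(s)|^2d\zeta\le C\la s\ra^{1/2}.
\label{Zprime}
\end{equation}
On $Z_j$ the symbol is bounded and its $\ell$-derivative is $O(\la s\ra)$. So
\begin{equation}
|Q_\zeta(s)-Q_{\zeta_j}(s)|\le C|\nu|^{1/4}\la s\ra^{1/4}.
\label{holder}
\end{equation}

Put $q_\zeta=Q_\zeta(D-i\delta)u\cdot\ov{Q_\zeta(D+i\delta)w}$ and
$b=a/|\partial_\ell\nu|$. By (\ref{shift}), our form is the integral over $y$ of
\begin{equation}
\int_{Z'}\frac{a\,q_\zeta\,d\zeta}{\nu-\omega e^y}
+\sum_j\int_{-\nu_0}^{\nu_0}\frac{(bq)_\zeta-(bq)_{\zeta_j}}{\nu-\omega e^y}\,d\nu
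+\sum_j(bq)_{\zeta_j}\int_{-\nu_0}^{\nu_0}\frac{d\nu}{\nu-\omega e^y}.
\label{split}
\end{equation}
We have $|\nu-\omega e^y|\ge|\nu|\,|\Im\omega|/|\omega|$. The first two terms are
estimated by (\ref{Zprime}) and (\ref{holder}). The last integral is a bounded
function of $y$. \done

\point{The shift by $i$.}

\begin{lemma}
\label{decay}
Let $\omega\notin\R$, $|\delta|\le\delta_0$, and let $u\in e^{\delta y}H^{1/2}$
satisfy {\rm(\ref{mode})}. Then $u\in e^{(\delta-1)y}L^2$, and
$u\in e^{(\delta-\tau)y}H^{1/2}$ for $0\le\tau\le1/3$.
\end{lemma}

{\sc Proof.} Let $u=e^{\delta y}u_1$ and $w=e^{(1-\delta)y}w_1$. Since
$e^y/|\nu-\omega e^y|\le1/|\Im\omega|$,
$$
|R_\omega(u,w)|\le C\int_Z B\,(1+\ell|\nu|)\,\|Q_\zeta(D-i\delta)u_1\|_0\,
\|Q_\zeta(D-i+i\delta)w_1\|_0\,d\zeta .
$$
By the Cauchy--Schwarz inequality this is at most $C\|u_1\|_0\|w_1\|_1$. Here we use
(\ref{pars}), and also $\sum_l|Q_\zeta(s-i)|^2\le C\ell^{-\eps}$, which holds because
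$r\le1$. With Lemma \ref{bound} we get
$$
N(D)u\in e^{\delta y}H^{-1/4}\cap e^{(\delta-1)y}H^{-1}.
$$
The Fourier transform of such a distribution is holomorphic in the strip
$-\delta<\Im s<1-\delta$, where $N$ has no zeros. Dividing by $N$, we get
$u\in e^{\delta y}H^{3/4}\cap e^{(\delta-1)y}L^2$. The three lines theorem gives the
intermediate weights. \done

\section{Rotation of the frequency}

\point{The statement.}
Powers of $-\omega$ are taken with the principal branch.

\begin{proposition}
\label{rotate}
Let $u\in H^{1/2}$ be a mode of frequency $\omega_0$, $\Im\omega_0>0$. Then
$(-\omega_0)^{-is}\,\wh u(s)$ is the Fourier transform of a function $u_*$ with the
following properties.

{\rm a)} It is holomorphic in the strip $|\Im y|<\pi/2$. Both $u_*$ and $e^yu_*$ are
bounded in every smaller strip.

{\rm b)} $(Q_\zeta u_*)(\ln|\nu|)=0$ for all $\zeta$ with $\nu<0$.
\end{proposition}

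The proof occupies the rest of the section.

\point{Continuation inside a sector.}
For $s_0>0$ let $P$ be the spectral projection of $D$ to $[-s_0,s_0]$, and let
$H^\perp=\{w\in H^{1/2}:Pw=0\}$. Let $\mathcal S$ be an open sector in one of the
half-planes $\pm\Im\omega>0$. Assume that $|\cL_\omega(w,w)|\ge c\|w\|_{1/2}^2$ for
$w\in H^\perp$, locally uniformly in $\mathcal S$. Given $\varphi\in L^2(-s_0,s_0)$,
the Lax--Milgram lemma gives a unique $u_\omega\in H^{1/2}$ such that
\begin{equation}
\wh u_\omega=(-\omega)^{is}\varphi\ \text{ on }[-s_0,s_0],\qquad
\cL_\omega(u_\omega,w)=0\ \text{ for }w\in H^\perp.
\label{LM}
\end{equation}
It is holomorphic in $\omega$. By (\ref{cov}), the function
$(-\omega)^{-is}\wh u_\omega\in L^2_{\rm loc}$ is constant on rays. Therefore
{\it it does not depend on $\omega\in\mathcal S$}.

By Lemma \ref{bound}, this applies to any sector $\eps<\arg\omega<\pi-\eps$ if $s_0$
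is large. Take $\varphi=(-\omega_0)^{-is}\wh u$. On the ray through $\omega_0$ the
functions $u_\omega$ are translates of $u$. So $\cL_\omega(u_\omega,w)=0$ for all $w$
on this ray, and hence in the sector. We conclude that
\begin{equation}
\wh u_\omega=(\omega/\omega_0)^{is}\,\wh u\quad
\text{defines a mode $u_\omega\in H^{1/2}$ for every $\omega$, $\Im\omega>0$.}
\label{upper}
\end{equation}

\point{An estimate near the negative axis.}
Set
$$
[w]_\omega^2=\iint\frac{|a|\,e^y|Q_\zeta w|^2}{|\nu-\omega e^y|^2}\,d\zeta\,dy .
$$
Let $K_\omega(w)$ be the same integral with $a$ in place of $|a|$. Then
$\Im\cL_\omega(w,w)=-\Im\omega\cdot K_\omega(w)$ for $\omega\notin\R$.

Let $|\omega|=1$, $\Re\omega\le0$. For $\nu>0$ we have
$|\nu-\omega e^y|^2\ge2\nu e^y$. By (\ref{sign}) and (\ref{pars}), the part of the
integral where $a>0$ is at most
$\frac12\int A\|Q_\zeta w\|_0^2\,d\zeta\le C\|w\|_0^2$. Thus
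\begin{equation}
[w]_\omega^2\le C\|w\|_0^2+|K_\omega(w)|.
\label{positive}
\end{equation}
In particular $[w]_i\le C\|w\|_{1/4}$, by Lemma \ref{bound}. Next,
\begin{equation}
R_\omega(w,z)-R_{\omega'}(w,z)=(\omega-\omega')\iint
\frac{a\,e^y\,Q_\zeta w\,\ov{Q_\zeta z}}{(\nu-\omega e^y)(\nu-\omega'e^y)}\,d\zeta\,dy .
\label{resolvent}
\end{equation}
Taking $\omega'=i$, we get
\begin{equation}
|R_\omega(w,z)|+|R_\omega(z,w)|\le C\bigl(\|w\|_{1/4}+[w]_\omega\bigr)\|z\|_{1/4}.
\label{uniform}
\end{equation}
The same identity shows that (\ref{R}) makes sense at $\omega=-1$ if $[w]_{-1}<\infty$,
and that (\ref{uniform}) remains valid.

\begin{lemma}
\label{apriori}
One can choose $s_0$ and $C$ so that for all $\omega$ with $|\omega|=1$,
$\Re\omega\le0$, and all $w\in H^{1/2}$ with $[w]_\omega<\infty$,
$$
\|w\|_{1/2}^2+[w]_\omega^2\le
C\bigl(\|Pw\|_0^2+|\cL_\omega(w,w)|+|K_\omega(w)|\bigr).
$$
For $\omega\ne-1$ the last two terms can be replaced by
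$|\cL_\omega(w,w)|/|\Im\omega|$.
\end{lemma}

{\sc Proof.} By (\ref{positive}) and (\ref{uniform}), the inequality holds with
$\|w\|_{1/4}^2$ in place of $\|Pw\|_0^2$. For large $s_0$ the contribution of
$(1-P)w$ to this term is absorbed by the left side. \done

We keep this $s_0$. Let $\omega\to-1$ along the upper unit semicircle. The norms
$\|Pu_\omega\|_0$ are bounded by (\ref{upper}). So $\|u_\omega\|_{1/2}$ and
$[u_\omega]_\omega$ are bounded. By the Fatou lemma and dominated convergence,
$u_*\in H^{1/2}$, $u_\omega\to u_*$ in $H^{1/2}$, and $[u_*]_{-1}<\infty$.

The functions $|a|^{1/2}e^{y/2}Q_\zeta u_\omega/(\nu-\omega e^y)$ are bounded in $L^2$
and converge locally in measure. Hence they converge weakly. By (\ref{resolvent})
with $\omega'=i$,
\begin{equation}
\cL_{-1}(u_*,w)=0\qquad\text{for all }w\in H^{1/2}.
\label{limit}
\end{equation}

\point{Crossing the axis.}
By Lemma \ref{apriori} and (\ref{cov}), the construction (\ref{LM}) applies to the
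quadrant $\Re\omega<0$, $\Im\omega<0$. Denote by $\wt u_\omega$ the solution with
$\varphi=\wh u_*$.

\begin{lemma}
\label{cross}
The Fourier transform of $\wt u_\omega$ is $(-\omega)^{is}\,\wh u_*$, and
$\wt u_\omega$ is a mode of frequency $\omega$.
\end{lemma}

{\sc Proof.} Let $|\omega|=1$. Write $\wt u_\omega=u_{\ov\omega}+z+h$, where $z=Pz$ and
$h\in H^\perp$. Then $\|z\|_{1/2}\le C|\Im\omega|$. Since
$|\nu-\omega e^y|\ge c\,|\Im\omega|\,|\nu-ie^y|$, we also have $[z]_\omega\le C$. Now
$$
\cL_\omega(h,h)=-(\cL_\omega-\cL_{\ov\omega})(u_{\ov\omega},h)-\cL_\omega(z,h).
$$
By (\ref{resolvent}) and (\ref{uniform}), the right side is at most
$C|\Im\omega|\,(\|h\|_{1/2}+[h]_\omega)$ in absolute value. Lemma \ref{apriori} gives
$\|h\|_{1/2}+[h]_\omega\le C$. So $\|\wt u_\omega\|_{1/2}$ and $[\wt u_\omega]_\omega$
are bounded.

As in the previous subsection, $\wt u_\omega$ converges as $\omega\to-1$ to some
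$\wt u_*\in H^{1/2}$, and its Fourier transform is $(-\omega)^{is}$ times that of
$\wt u_*$. The difference $h_*=\wt u_*-u_*$ satisfies
$$
h_*\in H^\perp,\qquad [h_*]_{-1}<\infty,\qquad
\cL_{-1}(h_*,w)=0\ \text{ for }w\in H^\perp.
$$
We show that $h_*=0$ by a virial argument. By (\ref{cov}), both
$\cL_{-1}(h_*,h_*^\eta)$ and $\ov{\cL_{-e^\eta}(h_*^\eta,h_*)}$ vanish. Subtract them
and divide by $e^\eta-1$:
$$
\iint a\,e^y\,\frac{Q_\zeta h_*(y)}{\nu+e^y}\cdot
\frac{\ov{Q_\zeta h_*(y+\eta)}}{\nu+e^{y+\eta}}\,d\zeta\,dy=0 .
$$
Translations are continuous in $L^2$. Letting $\eta\to0$, we get $K_{-1}(h_*)=0$.
Lemma \ref{apriori} now gives $h_*=0$. This proves the first claim.

Fix any $w\in H^{1/2}$. The function $\cL_\omega(\wt u_\omega,w)$ is holomorphic in the
quadrant. It is bounded, by (\ref{uniform}) and (\ref{cov}). By (\ref{limit}) and
(\ref{cov}), it tends to $0$ when $\omega$ approaches any point of the negative axis
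along a circle centered at $0$. So it vanishes identically. \done

{\sc Proof of Proposition \ref{rotate}.} By (\ref{upper}) and Lemma \ref{cross}, we have
$e^{-\vartheta s}\wh u_*\in L^2$ for $|\vartheta|<\pi/2$. So $u_*$ is holomorphic in the
strip and bounded in smaller strips. For $\vartheta\ne0$ the function
$u_*(y+i\vartheta)$ is a mode of frequency $-e^{i\vartheta}$. By Lemma \ref{decay},
$e^yu_*$ is square integrable on the lines $\Im y=\pm\vartheta$. By the
Phragm\'en--Lindel\"of principle it is bounded in smaller strips. This is a).

The function $Q_\zeta u_*(y)$ is continuous in $(\ell,y)$, and $a\ne0$ for $\nu<0$.
Therefore $[u_*]_{-1}<\infty$ implies b). \done

\section{Resonant orbits}

\point{The statement.}
Theorem \ref{th1} follows from Proposition \ref{rotate} and the next statement.

\begin{proposition}
\label{unique}
A function $u_*$ with the properties {\rm a), b)} of Proposition {\rm\ref{rotate}} is
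zero.
\end{proposition}

In this section $\phi(r)=r^{-1/2}u_*(k\ln r)$ and $\Phi=\phi(r)e^{im\theta}$. By a),
$\phi$ is holomorphic in a sector wider than $|\arg r|\le\pi/4$, and there
\begin{equation}
|\phi(r)|\le C\min\bigl(|r|^{-1/2},\,|r|^{-1/2-k}\bigr),\qquad 1/2+k>1.
\label{phi}
\end{equation}
Now we consider orbits of any size with $L>0$. We denote by $T$ the actual radial
period, and we count $t$ and $\theta$ from a pericenter. Property b) says that
\begin{equation}
\int_{-T/2}^{T/2}\Phi(x(t))\,e^{it}\,dt=0
\label{amp}
\end{equation}
for every {\it resonant} orbit, i.e., every bound noncircular orbit with
$T+m\Delta\in2\pi\Z$.

For $\beta\le0$, resonant orbits pass through a given pericenter with arbitrarily
large speeds. For $\beta>0$ the fast orbits are unbound, and we need an additional
step.

\point{Falling rotation curves.}

\begin{lemma}
\label{unbound}
Let $\beta>0$. Then {\rm(\ref{amp})} holds, with $T=\infty$, for all orbits with $E>0$,
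$L>0$.
\end{lemma}

{\sc Proof.} Fix $L$. Let $W=2E+2r^{-\beta}/\beta-L^2/r^2$. Let $p(E)$ be the zero of $W$
that is the pericenter for real $E$; it is holomorphic near $[0,\infty)$. Put
$$
S(r)=\int_p^r(1+mL/r^2)\,W^{-1/2}dr .
$$
On an outgoing orbit $S=t+m\theta$. Fix a large $r_1$. The contour $\mathcal C_\pm$ goes
from $p(E)$ to $r_1$, then along a circular arc to $r_1e^{\pm i\pi/4}$, then along the
ray to infinity. Set
$$
I(E)=\sum_\pm\int_{\mathcal C_\pm}\phi(r)\,e^{\pm iS(r)}\,W^{-1/2}dr .
$$
We discuss $\mathcal C_+$; the other contour is symmetric.

\smallskip
{\it Step 1. Estimates on the ray.} Let $\mathcal E$ be the union of the sector
$|\arg E|\le\pi/3$ and the negative axis. On the ray, the argument of $W-2E$ is close to
$-\beta\pi/4$. Suppose that $E\in\mathcal E$, or that $|E|\le c_0|r|^{-\beta}$ with small
$c_0$. Then $W\ne0$ and $-\pi\le\arg W\le\pi/3$. Therefore
\begin{equation}
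d\,\Im S/d|r|\ge c\,|W|^{-1/2}.
\label{ray}
\end{equation}
It follows that $I(E)$ converges for small $E\in\mathcal E$, is holomorphic inside the
sector, and is analytic near every $E>0$.

Let $X$ range over $r_1,2r_1,4r_1,\dots$, and put $\eps_X=c_0X^{-\beta}$. Let $I_X$ be
the integral cut off at $|r|=X$. It is holomorphic for $|E|\le\eps_X$. For such $E$,
(\ref{ray}) gives $\Im S\ge c|r|^k-C$ on the ray up to $|r|=X$. Also, (\ref{ray}) bounds
any tail of the integral by $Ce^{-\Im S}$ at its initial point. Thus, for
$|E|\le\eps_X$,
\begin{equation}
|I_X-I_{X/2}|\le Ce^{-cX^k},\qquad
|I-I_X|\le Ce^{-cX^k}\ \text{ if }E\in\mathcal E .
\label{tails}
\end{equation}
We put $I_{r_1/2}=0$.

\smallskip
{\it Step 2. Real $E$.} For real $E$ we have $\Im W<0$ in the domain $|r|\ge r_1$,
$0<\arg r\le\pi/4$. For $E>0$, the function $\Im S$ increases with $\arg r$ there. By
(\ref{phi}) we can move both contours to the real axis. We get
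$I(E)=2\int_p^\infty\phi\cos S\,W^{-1/2}dr$, which is the integral (\ref{amp}).

For small $E<0$ we have $S\sim ir/\sqrt{2|E|}$ at infinity. Again we move the contours
to the real axis, now to the two sides of the cut beyond the apocenter $r_+$. For a
resonant orbit $S(r_+)=(T+m\Delta)/2\in\pi\Z$. Beyond $r_+$ the factors $e^{\pm iS}$ are
then equal on the two sides, and the factors $W^{-1/2}$ are opposite. These parts
cancel, and $I(E)$ is again the integral (\ref{amp}). Since $T\to\infty$ as $E\to-0$,
the function $I$ vanishes along a sequence $E\to-0$.

\smallskip
{\it Step 3. Asymptotic expansion.} Let $c_j$ be the sum over $X$ of the $j$-th Taylor
coefficients of $I_X-I_{X/2}$ at $0$. The sum converges by (\ref{tails}) and the Cauchy
inequalities. We claim that for small $E\in\mathcal E$ and all $n\ge1$
$$
\Bigl|I(E)-\sum_{j<n}c_jE^j\Bigr|\le C\sum_Xe^{-cX^k}\Bigl(\frac{2|E|}{\eps_X}\Bigr)^n
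\le C^{n+1}n^{n\beta/k}|E|^n .
$$
Indeed, let $Y$ be the largest $X$ with $2|E|\le\eps_X$. For $X\le Y$ we estimate the
Taylor remainder of $I_X-I_{X/2}$. For $X>Y$ we estimate its Taylor polynomial. The
difference $I-I_Y$ is absorbed by the term $X=2Y$ after decreasing $c$.

By Step 2, all $c_j$ vanish. Minimizing over $n$, we get
$$
|I(E)|\le C\exp\bigl(-c|E|^{-k/\beta}\bigr)\qquad\text{for small }E,\ |\arg E|\le\pi/3 .
$$
Here $k/\beta>3/2$. In the variable $E^{-3/2}$, the function $I$ is holomorphic in a
half-plane and decreases there faster than any exponential. So $I=0$.\footnote{This is
the argument of Watson's uniqueness theorem for asymptotic series, see \cite{H},
Chapter 8.} By analyticity $I(E)=0$ for all $E>0$. \done

\point{Fast orbits. Proof of Proposition \ref{unique}.}
Fix $p>0$. Consider the orbit with pericenter $(p,0)$ and velocity $(0,V)$ at this point.
Equality (\ref{amp}) holds along a sequence $V\to\infty$. For $\beta>0$ this is Lemma
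\ref{unbound}. For $\beta\le0$ it holds because $T$ is continuous in $V$ and tends to
infinity, while $\Delta$ is bounded.

Multiply (\ref{amp}) by $V$ and put $t=\tau/V$. Then $x(\tau/V)\to(p,\tau)$ and
$e^{it}\to1$ locally uniformly in $\tau$. It remains to estimate the tails.

Define $r_2$ by $U(r_2)=U(p)+V^2/4$; for $\beta>0$ put $r_2=\infty$. For
$2p\le r\le r_2$ we have
$$
\dot r^2=V^2(1-p^2/r^2)-2\bigl(U(r)-U(p)\bigr)\ge V^2/4 .
$$
By (\ref{phi}), the part $X\le r\le r_2$ contributes $O(X^{1/2-k})$, uniformly in $V$.

Let $\beta\le0$. The apocenter exceeds $r_2$. So (\ref{orbit}), after rescaling, gives
$r\ge c|t|\,r_2^{-\beta/2}$. Therefore the part $r\ge r_2$ contributes at most
$$
CV\int_0^\infty\max\bigl(r_2,\ ct\,r_2^{-\beta/2}\bigr)^{-1/2-k}dt\le CVr_2^{-1/2}.
$$
This tends to $0$, since $r_2\ge cV^{2/|\beta|}$ for $\beta<0$ and $r_2=pe^{V^2/4}$ for
$\beta=0$.

Thus $\int\Phi(p,\tau)\,d\tau=0$. By rotation, $\Phi$ has zero integral over every line
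that misses the origin. Averaging over the lines through a point, we get
$\Phi*|x|^{-1}=0$. By (\ref{phi}), $\Phi\in L^q(\R^2)$ for some $q\in(1,2)$. The Riesz
potential is injective on this space, so $\Phi=0$. \done

This completes the proof of Theorem \ref{th1}.

\section{Critical modes}

\point{Neutral spirals.}
Define the {\it static dispersion function}
\begin{equation}
\Lambda(s)=N(s)-\lim_{\eps\to+0}\int_Z
\frac{a\,Q_\zeta(s)\,Q_\zeta(-s)}{\nu-i\eps}\,d\zeta .
\label{Lambda}
\end{equation}
For real $s$, the equality $\Lambda(s)=0$ means that the spiral
$r^{-1/2+iks}e^{im\theta}$ solves (\ref{VP}) at $\omega=+i0$. By (\ref{Zprime}) and
(\ref{holder}), $\Lambda$ is holomorphic for $|\Im s|<\delta_0$, and
$\Lambda-N=O(\la s\ra^{1/2})$ there. It is even. So the number of its real zeros is
finite and even; this is the number $2d$. Decrease $\delta_0$ so that
$\delta_0\le1/3$ and the strip contains no other zeros.

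\point{The index. Proof of Theorem \ref{th2}.}
Let $\chi$ be the indicator function of $y<0$. We use two standard facts, see \cite{BS}.

(i) Let $f_1$, $f_2\in C_0(\R)$. Let $g$ be continuous, with $g(+\infty)=0$ and a finite
limit $g(-\infty)$. Then $f_1(D)g(y)f_2(D)-g(-\infty)(f_1f_2)(D)\chi$ is compact in
$L^2$.

(ii) Let $f\in C_0(\R)$, and suppose that $1-f$ has no zeros. Then the Wiener--Hopf
operator $1-f(D)\chi$ is Fredholm. Up to sign, its index is the winding number of $1-f$.

Fix $\omega$ with $\Im\omega>0$. For $|\delta|<\delta_0$ define a bounded operator in
$L^2$ by
$$
\la\cA_\delta u,w\ra=\cL_\omega\bigl(e^{\delta y}\la D\ra^{-1/2}u,\ 
e^{-\delta y}\la D\ra^{-1/2}w\bigr).
$$
Its kernel is identified with the space $V_\delta$ of modes in $e^{\delta y}H^{1/2}$.

Formula (\ref{split}) represents the response part of $\cA_\delta$ as an integral of
operators of the form (i). This integral converges in norm. On $Z_j$ this follows from
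(\ref{holder}). On $Z'$, the bound (\ref{Zprime}) and the mean value inequality for
$|Q_\zeta|^2$ show that the integral in (\ref{Zprime}) converges locally uniformly in
$s$; the factor $\la s\ra^{-1}$ controls large $s$.

As $y\to-\infty$, the multiplier $1/(\nu-\omega e^y)$ tends to $1/\nu$, and the last
integral in (\ref{split}) tends to $\pi i$. The same terms make up (\ref{Lambda}). Hence,
modulo compact operators,
$$
\cA_\delta\equiv\la D\ra^{-1}N(D-i\delta)\,\bigl(1-f(D-i\delta)\chi\bigr),
\qquad f=1-\Lambda/N .
$$
The first factor is invertible.

Let $0<\delta<\delta_0$. The winding numbers of $\Lambda/N$ on the lines
$\Im s=\pm\delta$ are opposite, because $\Lambda/N$ is even. They differ by $2d$, by the
argument principle. So $\cA_\delta$ is Fredholm of index $\pm d$. By Lemma \ref{decay} and
Theorem \ref{th1}, $V_\delta=0$. Therefore the index is $-d$, and the cokernel has
dimension $d$.

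The operators $N(D)$ and $Q_\zeta$ are real, so
$\cL_\omega(u,\ov w)=\cL_\omega(w,\ov u)$. This means that $\cA_{-\delta}$ is the
transpose of $\cA_\delta$. Thus $\dim V_{-\delta}=d$. By Lemma \ref{decay},
$V_{-\delta'}\subset V_{-\delta}$ for $0<\delta'<\delta$. So these spaces coincide, and
they form the space of critical modes. This proves a).

If $d=0$, the same argument applies to $\delta=0$. Then $\cA_0$ is an injective Fredholm
operator of index $0$, so it is invertible. By (\ref{cov}), the operators $\cA_0$ for
$\omega$ on one ray are unitarily equivalent. This proves b). \done

\point{Cold discs. Proof of Proposition \ref{cold}.}
Let $m=1$. By Lemma \ref{apsidal}, $|\nu|\ge c$ on $Z$. So $\Lambda$ is real on $\R$, and
$$
N(s)-\Lambda(s)=\int_Z(A-B/\nu)\,|Q_\zeta(s)|^2\,d\zeta .
$$
Since $\Lambda(s)\to+\infty$, it suffices to show that $\Lambda(\sqrt\gamma)<0$ for large
$\gamma$.

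In the notation of Lemma \ref{apsidal}, $M$ is a constant multiple of
$(1-\ell^2)T\mu^{\gamma/2}/r_*$. The constant is fixed by the surface density:
$$
\int_0^1\Bigl(\frac1T\int_0^Tr^{\beta-1}dt\Bigr)M\,d\ell=2\pi G\Sigma_* .
$$
The function $\mu$ increases and has a nondegenerate maximum at $\ell=1$. Put
$z=\sqrt\gamma\,(1-\ell)$. By the Laplace method, $M\,d\ell$ converges to a measure
$c_1ze^{-c_2z^2}dz$ with $c_1,c_2>0$. The contribution of $\ell\le1/2$ is exponentially
small, even with an additional fixed power of $1/\ell$.

Let $\kappa=\sqrt{2-\beta}>1$ be the epicyclic frequency. For fixed $z$ we have
$$
\frac A{\gamma M}\to1,\qquad\frac B{\gamma M}\to1,\qquad \nu\to1+l\kappa,\qquad
\sqrt\gamma\,\ln r(t)\to\frac{2z}{\kappa^2}(\cos\kappa t-1).
$$
Hence the sequence $|Q_\zeta(\sqrt\gamma)|^2$, $l\in\Z$, converges in $\ell^1(\Z)$ to the
sequence of squared Bessel functions $J_l(2kz/\kappa^2)^2$. Combining the terms $l$ and
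$-l$, we obtain
$$
\lim_{\gamma\to\infty}\frac{(N-\Lambda)(\sqrt\gamma)}\gamma=
c_1\int_0^\infty\sum_{l\ge1}\frac{2l^2\kappa^2}{l^2\kappa^2-1}\,
J_l(2kz/\kappa^2)^2\,ze^{-c_2z^2}dz>0 .
$$
Since $N(\sqrt\gamma)=O(\sqrt\gamma)$, the claim follows. \done

{\sc Remark.} The inequality $\gamma>\gamma_0$, as opposed to $\gamma>0$, was used only in
(\ref{Zprime}), for those $l$ for which $\nu\to0$ as $\ell\to0$. So Theorems \ref{th1} and
\ref{th2} hold for all $\gamma>0$ when $m\Delta(+0)\notin2\pi\Z$. This means that $m$ is odd
if $\beta\le0$, and that $m/(2-\beta)\notin\Z$ if $\beta>0$.

\end{document}
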